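# FOCK-SOBOLEV SPACES OF FRACTIONAL ORDER: DIMENSION-FREE ESTIMATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Choe and Koo identified the Fock-Sobolev spaces of fractional order over $\mathbb C^n$ with weighted Fock spaces, with constants depending on $n$ and on the exponent $p$. For any fixed $p_0>0$, we obtain this identification with constants independent of $n$ and of $p\in[p_0,\infty]$. It holds for all real orders and all moderate weights, radial or not. For positive orders we find exactly which normalizations of the fractional derivative allow such a result. We then show that the description by full derivatives is dimension-free for every $0<p\le\infty$. One of its two constants stays bounded as $p\to\infty$, and the other grows exactly like $\log p$. In particular, Meyer's inequalities hold for holomorphic functions even when $p\le1$.

## 1. Introduction

In Fock spaces, smoothness can be traded for decay. Cho and Zhu [10] proved this for derivatives of integer order, and Cho, Choe and Koo [8] extended it to every real order. Their constants depend on the dimension and the exponent in an unspecified way. In this paper we remove that dependence wherever possible, and measure it where it remains.

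We write $z\cdot w=\sum z_jw_j$ and $\partial_w=\sum w_j\partial_j$. The radial derivative is $R=\sum z_j\partial_j$. If an entire function has homogeneous expansion $f=\sum f_k$, then $\psi(R)f=\sum\psi(k)f_k$. A positive continuous function $\omega$ is *$A$-moderate* if
$$\omega(z)\le(2+|z-w|)^A\omega(w)\qquad\text{for all }z,w.$$
For example, $(1+|z|)^a$ is $|a|$-moderate. Let $\gamma_p$ be the probability measure on $\mathbb C^n$ with density proportional to $e^{-p|z|^2/2}$, and put
$$\|f\|_{F^p_\omega}=\|f\omega\|_{L^p(\gamma_p)},\qquad \|f\|_{F^\infty_\omega}=\sup_z|f(z)|\omega(z)e^{-|z|^2/2}.$$
We use this notation for nonholomorphic functions too, and omit $\omega$ when $\omega=1$.

The operators $\mathcal D^s$ and $\mathcal I^{-s}$ of [8] multiply $f_k$ by
$$\frac{\Gamma(n+k+s)}{\Gamma(n+k)}\qquad\text{and}\qquad\frac{\Gamma(n+k)}{\Gamma(n+k-s)},$$
respectively. The terms with $k\le|s|$ are discarded by the first when $s<0$ and by the second when $s>0$. Let $T$ be either operator, and let $f^-$ be the sum of the discarded terms. Theorem 4.2 of [8] amounts to
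$$\|(1+|z|)^{-s}Tf\|_{F^p_\omega}+\|(1+|z|)^sf^-\|_{F^p_\omega}\approx\|(1+|z|)^sf\|_{F^p_\omega}\tag{1.1}$$
for $\omega=(1+|z|)^a$, with constants depending on $n,p,a,s$. We have inserted the factor $(1+|z|)^s$ in front of $f^-$. This is immaterial for fixed $n$, but $f=1$ shows that it is needed when $n$ varies.

Fix $p_0>0$ and let $p_0\le p\le\infty$. Put
$$\rho=2(n-1)/p,\qquad d(z)=\lambda+(|z|^2-\rho)_+ .$$
Our first result (Theorem 3.2) is that
$$\|(\lambda+R)^sf\|_{F^p_\omega}\approx\|d^sf\|_{F^p_\omega}\tag{1.2}$$
for every real $s$ and every moderate $\omega$, provided that
$$\lambda\ge1,\qquad\lambda^2\ge\kappa\rho\tag{1.3}$$
for a fixed $\kappa>0$. The constants are independent of $n$, $p$ and $\lambda$. A special case is
$$\|(1+n/p+R)^{s/2}f\|_{F^p_\omega}\approx\|(1+|z|)^sf\|_{F^p_\omega}.\tag{1.4}$$
We deduce that (1.1) is dimension-free for each finite $p$. It is uniform in both $n$ and $p$ once $1+|z|$ is replaced by $(n+|z|^2)^{1/2}$ (Corollary 3.3). Condition (1.3) is optimal: for $s>0$ and $\lambda^2/\rho\to0$, no measure can serve on the right of (1.2) (Proposition 6.1).

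Next we consider full derivatives, which are treated for fixed $n$ in [8, Corollary 4.4]. Set
$$D^jf(z;w^1,\dots,w^j)=\partial_{w^1}\cdots\partial_{w^j}f(z).$$
We measure this function in the Fock norm over $\mathbb C^{(j+1)n}$ with weight $\omega(z)$. For fixed $p<\infty$, equivalence of Gaussian moments shows that this is the same as measuring the Hilbert-Schmidt norm of $\nabla^jf$, up to dimension-free constants. Our second result (Theorem 5.2) states that, for all $\lambda\ge1$ and $\omega=(1+|z|)^a$,
$$\|(\lambda+R)^{m/2}f\|_{F^p_\omega}\lesssim\sum_{j=0}^m\lambda^{(m-j)/2}\|D^jf\|_{F^p_\omega}\lesssim\log(2+p)\,\|(\lambda+R)^{m/2}f\|_{F^p_\omega}.\tag{1.5}$$
The logarithm can be deleted under (1.3), and hence at $p=\infty$. Without (1.3) it is optimal for every $m\ge1$ (Proposition 6.2).

In fixed dimension there are many related results. See [2, 9] for radial derivatives and the Hermite operator, [5, 11] for integer derivatives and general weights in one variable, and [13] for lifting between moderately weighted spaces by Toeplitz operators.

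The closest dimension-free result is Meyer's equivalence [18] between the gradient and the square root of the Ornstein-Uhlenbeck operator, which acts as $R$ on holomorphic functions. It holds for $1<p<\infty$, and both of its best constants are of order $p^2/(p-1)$ [17]. It was applied to analytic polynomials in [12]. Recent weak-type substitutes at $p=1$ are in [6, 15]. For holomorphic polynomials, Theorem 5.1 gives
$$\|R^{1/2}f\|_{L^p(\gamma_2)}\lesssim\sqrt p\,\|\nabla f\|_{L^p(\gamma_2)}\lesssim\log(2+p)\|R^{1/2}f\|_{L^p(\gamma_2)},\qquad p_0\le p<\infty.$$
Thus the range extends to $p\le1$, and the two constants of order $p$ become $\sqrt p$ and $(\log p)/\sqrt p$. On a ball of fixed dimension, related estimates for complex tangential derivatives go back to Ahern and Bruna [1].

Sections 2 and 3 prove (1.2) by working on complex lines. Section 4 contains the square function estimates behind (1.5), which is proved in Section 5. Section 6 treats optimality.

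*Constants.* Unless stated otherwise, $C$, $c$ and the constants implicit in $\lesssim$ and $\approx$ may depend on $p_0,\kappa,A,a,s,m$. They never depend on $n,p,\lambda,\rho$ or the functions being estimated.

## 2. Some basic estimates

We begin in one variable, with an arbitrary parameter $\rho\ge0$. Write $r=|\zeta|$ and $r_0=\sqrt\rho$, and define radial functions on $\mathbb C$ by
$$\phi(r)=\int_0^r(t^2-\rho)_+\frac{dt}t,\qquad\Omega(r)=c_\rho r^\rho e^{-r^2/2},$$
where $\Omega(r_0)=1$. Then $\nabla\phi$ is $2$-Lipschitz, and $\Omega=e^{-\phi}$ for $r\ge r_0$. Since $(\log\Omega)''\le-1$, we also have $\Omega(r)\le e^{-(r-r_0)^2/2}$.

Fix $0<\epsilon\le1$. For an entire function $g$, consider the maximal function of Peetre type
$$g^*(\zeta)=\sup_{\eta\in\mathbb C}|g(\eta)|e^{\phi(\zeta)-\phi(\eta)-\epsilon|\zeta-\eta|}.$$

**Lemma 2.1.** *Let $\omega$ be $A$-moderate on $\mathbb C$ and $p_0\le p\le\infty$. With constants depending also on $\epsilon$,*
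$$|g'|\lesssim(1+\phi')g^*,\qquad\|g^*\omega\Omega\|_{L^p(\mathbb C)}\lesssim\|g\omega\Omega\|_{L^p(|\zeta|\ge r_0)}.$$

*Proof.* On a disk of radius one, $\phi$ differs by at most one from its affine Taylor polynomial $\ell$ at the center. The function $|g|e^{-\ell}$ is the modulus of an entire function, so Cauchy's estimate gives the first assertion.

We prove the second for $p<\infty$; for $p=\infty$, replace integrals by suprema. The submean inequality on the same disks gives
$$\big(g^*e^{-\phi}\big)^p(\zeta)\le C^p\int_{\mathbb C}e^{-\epsilon p|\zeta-\eta|}\big(|g|e^{-\phi}\big)^p(\eta)\,dA(\eta).$$
The weight $\beta=(1+(r_0-r)_+)^{-A-2/p_0}$ is moderate, and $\Omega\lesssim\beta e^{-\phi}$. Multiplying by $(\omega\beta)^p$ and integrating, we get
$$\|g^*\omega\Omega\|_{L^p}\lesssim\|g\omega\beta e^{-\phi}\|_{L^p}.$$
It remains to estimate the contribution of $r<r_0$ to the last norm.

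Fix $t\in[r_0+1,r_0+2]$, and let $\nu_\zeta$ be harmonic measure on $|\eta|=t$ at a point with $|\zeta|=r<r_0$. Since $|\eta-\zeta|\ge1$,
$$\int\log(2+|\eta-\zeta|)\,d\nu_\zeta\le\log3+\log\frac{t^2-r^2}t\le\log\big(6(t-r)\big).$$
Subharmonicity of $\log|g|$, moderateness and Jensen's inequality now give
$$|g\omega|^p(\zeta)\le\big(6(t-r)\big)^{Ap}\int|g\omega|^p\,d\nu_\zeta.$$
Because $t-r\le2(1+r_0-r)$, it follows that
$$\int_{|\zeta|<r_0}|g\omega\beta|^p\,dA\le12^{Ap}\,t\int_0^{2\pi}|g\omega|^p(te^{i\theta})\,d\theta.$$
Integrate in $t$ and use $\Omega(t)\ge e^{-4}$. $\square$

**Lemma 2.2.** *Under (1.3), in any dimension,*
$$1+|z|\lesssim d(z),\qquad d(z)\lesssim(1+|z-w|)^2d(w).$$
*In particular, every fixed power of $d$ is moderate, uniformly in $\lambda$ and $\rho$.*

*Proof.* Use $|z|\le\sqrt\rho+\sqrt{d(z)}$ and $d(z)\le d(w)+2|w||z-w|+|z-w|^2$. $\square$

To return to $\mathbb C^n$, take $\rho=2(n-1)/p$ and write $f_\xi(\zeta)=f(\zeta\xi)$ for $|\xi|=1$. Polar coordinates give
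$$\|f\|_{F^p_\omega}^p=c_{n,p}\int_{|\xi|=1}\|f_\xi\omega_\xi\Omega\|_{L^p(\mathbb C)}^p\,d\sigma(\xi),\tag{2.1}$$
with the obvious version for $p=\infty$. Define $f^*(\zeta\xi)=(f_\xi)^*(\zeta)$ for $\zeta\ne0$. Lemma 2.1 shows that, for entire $f$,
$$\|f\|_{F^p_\omega}\le\|f^*\|_{F^p_\omega}\lesssim\|f\,1_{\{|z|^2\ge\rho\}}\|_{F^p_\omega}.\tag{2.2}$$
Thus only the values of a moderate weight on $|z|^2\ge\rho$ matter.

**Lemma 2.3.** *For $\lambda\ge1$, real $s$, $p_0\le p<\infty$ and holomorphic polynomials $f$,*
$$\|(\lambda+R)^{1/2}f\|_{F^p}\approx\lambda^{1/2}\|f\|_{F^p}+\|R^{1/2}f\|_{F^p},$$
$$\|(\lambda+1+R)^sf\|_{F^p}\approx\|(\lambda+R)^sf\|_{F^p}.$$

*Proof.* If $\psi$ is the Laplace transform of a finite measure $\nu$ on $[0,\infty)$, then $|\psi(R)f(z)|\le\|\nu\|\sup_{0\le t\le1}|f(tz)|$. The Hardy-Littlewood radial maximal theorem, applied on each circle $\{e^{i\theta}z\}$, gives
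$$\|\psi(R)f\|_{F^p}\le C^{1/p}\|\nu\|\|f\|_{F^p}.$$
The functions $(\lambda+k)^{-1/2}$ and $(\lambda+k)^{1/2}-k^{1/2}$ are transforms of positive measures of masses $\lambda^{-1/2}$ and $\lambda^{1/2}$. This proves the first equivalence. The function $(\lambda+1+k)^{-1}$ is the transform of a measure of mass at most $1/2$. The binomial series for $(1-(\lambda+1+k)^{-1})^{\pm s}$ therefore proves the second. $\square$

## 3. Fractional differentiation/integration

We first treat a class of multipliers in one variable, again with arbitrary $\rho\ge0$.

**Proposition 3.1.** *Assume (1.3). Let $\psi$ be holomorphic in $\operatorname{Re}k>-\lambda/2$, with $|\psi(k)|\le|\lambda+k|^s$ there. For $A$-moderate $\omega$, $p_0\le p\le\infty$ and entire $g$,*
$$\|(\psi(R)g)\,\omega\Omega\|_{L^p(\mathbb C)}\lesssim\|d^sg\,\omega\Omega\|_{L^p(\mathbb C)}.$$

*Proof.* Lemmas 2.1 and 2.2 give
$$|(\lambda+R)g|\lesssim(\lambda+r+r\phi')g^*\lesssim d\,g^*,$$
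and hence settle the case $\psi(k)=\lambda+k$, $s=1$. After factoring out an integer power of $\lambda+k$, we may therefore assume $s=-b$ with $b\ge2$.

Laplace inversion along the line $\operatorname{Re}k=-\lambda/2+1/t$ yields
$$\psi(k)=\int_0^\infty e^{-kt}K(t)\,dt,\qquad|K(t)|\lesssim t^{b-1}e^{-\lambda t/2}.$$
Fix $\zeta$, and put
$$x=r(1-e^{-t}),\qquad E=\int_0^td(e^{-u}r)\,du=\lambda t+\phi(r)-\phi(e^{-t}r).$$
Since $\psi(R)g(\zeta)=\int_0^\infty K(t)g(e^{-t}\zeta)\,dt$, we have
$$|\psi(R)g(\zeta)|\lesssim g^*(\zeta)\int_0^\infty t^{b-1}e^{\epsilon x-E/2}\,dt.$$
Lemma 2.2 gives $x\lesssim E$ and $t\,d(r)\lesssim(1+x)^2E\lesssim(1+E)^3$. For a sufficiently small $\epsilon=\epsilon(\kappa)$, it follows that
$$e^{\epsilon x-E/2}\le e^{-E/4}\lesssim(1+t\,d(r))^{-b-1}.$$
Thus $|\psi(R)g|\lesssim d^{-b}g^*$, and Lemma 2.1 finishes the proof. $\square$

**Theorem 3.2.** *Let $s$ be real, $\omega$ be $A$-moderate on $\mathbb C^n$, and $p_0\le p\le\infty$. Assume (1.3) with $\rho=2(n-1)/p$. Then*
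$$\|(\lambda+R)^sf\|_{F^p_\omega}\approx\big\|\big(\lambda+(|z|^2-\rho)_+\big)^sf\big\|_{F^p_\omega}$$
*for all entire $f$, with constants depending only on $p_0,\kappa,A,s$. In particular, (1.4) holds with constants depending only on $p_0,A,s$.*

*Proof.* Apply Proposition 3.1 on each line to $(\lambda+k)^s$ with weight $\omega$, and to $(\lambda+k)^{-s}$ with weight $\omega d^s$. Then use (2.1).

The choice $\lambda=1+n/p$ satisfies (1.3) with $\kappa=1/2$, and gives $d\approx(1+|z|)^2$ on $|z|^2\ge\rho$. So (1.4) follows from (2.2). $\square$

**Corollary 3.3.** *Let $T=\mathcal D^s$ or $\mathcal I^{-s}$, let $\omega$ be radial and $A$-moderate, and put $\langle z\rangle=(n+|z|^2)^{1/2}$. Uniformly in $n$ and $p\in[p_0,\infty]$,*
$$\|\langle z\rangle^{-s}Tf\|_{F^p_\omega}+\|\langle z\rangle^sf^-\|_{F^p_\omega}\approx\|\langle z\rangle^sf\|_{F^p_\omega}.$$
*For each $p<\infty$, (1.1) holds with constants depending only on $p,A,s$.*

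*Proof.* Fix an integer $N\ge2|s|+2$. The coefficient estimates for Hardy spaces, applied on circles, show that $f\mapsto f_k$ is uniformly bounded for $k<N$ and every radial weight. We may thus treat these terms and the remainder separately.

On $f_k$ with $k<N$, the operator $T$ either vanishes or multiplies by a number comparable to $(n+k)^s$. The assertion follows from Theorem 3.2 with $\lambda=n$, for which $d\approx\langle z\rangle^2$.

The slices of the remainder have the form $\zeta^Ng$. On them $T$ acts as $\zeta^Ng\mapsto\zeta^N\psi(R)g$. Take $\lambda=n+N$. By Stirling's formula, $\psi$ is holomorphic with $|\psi(k)|\approx|\lambda+k|^s$ in $\operatorname{Re}k>-\lambda/2$. Apply Proposition 3.1 to $\psi$ and $1/\psi$, with $\rho+N$ in place of $\rho$. Again $d\approx\langle z\rangle^2$, which proves the first assertion.

Finally, $\langle z\rangle$ and $1+|z|$ are comparable on $|z|^2\ge\rho$, with constants depending only on $p<\infty$. Now use (2.2). $\square$

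The maximal function also controls the full gradient.

**Proposition 3.4.** *Assume (1.3). For radial $A$-moderate $\omega$ and $p_0\le p<\infty$,*
$$\|Df\|_{F^p_\omega}\approx\||\nabla f|\|_{F^p_\omega}\lesssim\|d^{1/2}f\|_{F^p_\omega}.$$

*Proof.* The equivalence holds because $\|w_1\|_{F^p}\approx1$. By (2.2), applied to $\partial_wf$, we need only consider $r=|z|\ge r_0$. Since $\phi'\le d^{1/2}$, Lemma 2.1 bounds the radial component of the gradient by $Cd^{1/2}f^*$.

For $n\ge2$, let $\nabla_Tf$ be the complex tangential component. Choose $\xi$ uniformly on the unit sphere and $\eta$ uniformly on the unit sphere of $\xi^\perp$. Comparison with Gaussian moments shows that a coordinate on the latter sphere has $L^p$ norm at least $c(1+\rho)^{-1/2}$. Moreover, $r\xi+be^{i\theta}\eta$ is uniform on the sphere of radius $r'=(r^2+b^2)^{1/2}$. Apply $|g'(0)|\lesssim\|g\|_{H^p}$ to $g(\zeta)=f(r\xi+\zeta b\eta)$, and average. With $M_p$ denoting spherical means,
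$$M_p(\nabla_Tf,r)\lesssim b^{-1}(1+\rho)^{1/2}M_p(f,r').$$

Take $b^2=(1+\rho)/d(r)$. Then $b^2\lesssim1+r$, so $r'-r\lesssim1$. Also,
$$\phi(r')-\phi(r)\le\frac{(r^2-\rho)b^2}{2r^2}+(r'-r)^2\lesssim1.$$
Hence $|f(r'\xi)|\lesssim f^*(r\xi)$, and $M_p(\nabla_Tf,r)\lesssim d(r)^{1/2}M_p(f^*,r)$. Conclude by (2.2). $\square$

## 4. Square functions

In this section $p_0\le p<\infty$, and all functions on $\mathbb C^n$ are holomorphic polynomials. We write $\|\cdot\|_p$ for the norm in $L^p(\gamma_2)$ or in $L^p$ of a probability space.

Let $(W_t)_{0\le t\le1}$ be Brownian motion in $\mathbb C^n$, normalized so that $W_1$ has law $\gamma_2$. Processes are progressively measurable for its filtration $(\mathcal F_t)$. For a polynomial $\Phi$ with values in any $\mathbb C^N$, the martingale $\Phi(W_t)$ has quadratic variation
$$S(\Phi)^2=\int_0^1\sum_j|\partial_j\Phi(W_t)|^2\,dt.$$

We use the Burkholder-Davis-Gundy inequalities for continuous martingales starting at zero; see [4, 19]. For scalar $M$,
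$$\|M_1\|_q\lesssim\sqrt q\,\|\langle M\rangle_1^{1/2}\|_q,\qquad q\ge p_0/2.\tag{4.1}$$
For $\mathbb C^N$-valued $M$, uniformly in $N$,
$$\|\sup_t|M_t|\|_p\approx\|\langle M\rangle_1^{1/2}\|_p,\qquad p_0\le p\le512.\tag{4.2}$$
We also use Hardy's inequality
$$\int_0^1\Big(\int_0^ty_s\,ds\Big)^2dt\le4\int_0^1(1-s)^2y_s^2\,ds.\tag{4.3}$$

Put
$$N_t^q(\Phi)=\|\Phi(W_t+\sqrt{1-t}\,\cdot)\|_{L^q(\gamma_2)},\qquad N^*(\Phi)=\sup_tN_t^{7p/8}(\Phi).$$
Subharmonicity gives $|\Phi(W_t)|\le N_t^q(\Phi)$. Since $N_t^q(\Phi)^q$ is a martingale, Doob's inequality gives $\|N^*(\Phi)\|_p\lesssim\|\Phi\|_p$.

### 4.1. Directional derivatives

**Lemma 4.1.** *For $p/4\le q\le3p/4$, $t<1$ and $v\in\mathbb C^n$,*
$$N_t^q(\partial_v\Phi)\lesssim\frac{|v|}{\sqrt{p(1-t)}}N_t^{q+p/8}(\Phi).$$
*In particular,*
$$|\partial_v\Phi(W_t)|\lesssim\frac{|v|}{\sqrt{p(1-t)}}N_t^{p/2}(\Phi).\tag{4.4}$$

*Proof.* By translation and scaling we may take $t=0$ and $|v|=\sqrt p$. The translate of $\gamma_2$ by $v$ has relative density $e^{2\operatorname{Re}z\cdot\bar v-|v|^2}$. Hölder's inequality therefore gives
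$$\|\Phi(\cdot+e^{i\theta}v)\|_q\le e^{|v|^2/(q'-q)}\|\Phi\|_{q'},\qquad q'=q+p/8.$$
Apply $|g'(0)|\lesssim\|g\|_{H^q}$ to $g(\zeta)=\Phi(z+\zeta v)$ and integrate in $z$. $\square$

**Lemma 4.2.** *Let $p\ge256$ and $2\le q\le p/2$. For a $\mathbb C^n$-valued process $v$, put $Y_s=\sup_{t\ge s}N_t^{p/2}(\partial_{v_s}\Phi)$. Then*
$$\Big\|\Big(\int_0^1(1-s)Y_s^2\,ds\Big)^{1/2}\Big\|_q\lesssim p^{-1/2}\Big\|N^*(\Phi)\Big(\int_0^1|v_s|^2ds\Big)^{1/2}\Big\|_q.$$

*Proof.* Set $y_s=(1-s)Y_s^2$, $r=q/2$ and $\sigma=3p/8$. Doob's inequality with exponent $3/2$, conditioned on $\mathcal F_s$, and Lemma 4.1 show that
$$\mathbb E[y_s^\sigma\mid\mathcal F_s]\le b_s^\sigma,\qquad b_s=\delta+Cp^{-1}|v_s|^2N_s^{7p/8}(\Phi)^2,$$
for any $\delta>0$. Let $B_s=\int_0^sb_t\,dt$ and $\alpha=(r-1)/(\sigma-1)\le2/3$. The variable
$$\Xi=\int_0^1b_sB_s^{r-1}(y_s/b_s)^\sigma ds$$
satisfies $\mathbb E\Xi\le\mathbb EB_1^r$. By Hölder's inequality,
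$$\Big(\int_0^1y_s\,ds\Big)^\sigma\le\Big(\int_0^1b_sB_s^{-\alpha}ds\Big)^{\sigma-1}\Xi\le3^\sigma B_1^{\sigma-r}\Xi.$$
Raise this to the power $r/\sigma$ and use Hölder's inequality again. We obtain $\mathbb E(\int y)^r\le3^r\mathbb EB_1^r$. Let $\delta\to0$. $\square$

### 4.2. Gradients

As in Gundy's proof of Meyer's inequalities [14], we recover the operators from integrals along Brownian paths. Subharmonicity takes the place of conditional expectation, and this is what permits $p<1$.

For $|\zeta|=1$, the path $tW_1+\zeta(W_t-tW_1)$ has the same law as $W$. Suppose that $X$ is a holomorphic polynomial in finitely many values of the path, possibly vector-valued. Subharmonicity in $\zeta$ gives
$$\|X((tW_1)_t)\|_p\le\|X(W)\|_p.\tag{4.5}$$
This extends to the Riemann and Itô integrals below: cut them off before $t=1$, approximate by Riemann sums, and use Fatou's lemma. Along the path $tz$, the differential $dW_t$ becomes $z\,dt$.

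Let $\chi(t)=(\log(1/t))^{-1/2}$ and $K(t)=\int_t^1\chi$. Then
$$\chi(t)\le(1-t)^{-1/2},\qquad K(t)\le2(1-t)^{1/2},\qquad\int_0^1t^{k-1}\chi(t)\,dt=\sqrt{\pi/k}.\tag{4.6}$$

**Proposition 4.3.** *For scalar $f$,*
$$p^{-1/2}\|R^{1/2}f\|_p+\|S(\nabla f)\|_p\lesssim\|\nabla f\|_p.$$

*Proof.* Write $G=\nabla f$, $G_t=G(W_t)$ and $B_t=\nabla^2f(W_t)$. Define
$$J_t=(1-t)\int_0^t\frac{G_s\,ds}{(1-s)^2},\qquad Q_t=G_t-J_t,\qquad\Lambda^2=\int_0^1\frac{|Q_t|^2}{1-t}\,dt.$$
Then $J_t'=Q_t/(1-t)$, $|J_t|\le N^*(G)$, and $Q_t\to0$ as $t\to1$.

Put $\vartheta=\chi+K/(1-t)\le3(1-t)^{-1/2}$. Fubini's theorem gives $\int\vartheta Q_t\,dt=\int\chi G_t\,dt$ along every continuous path. Along the path $tz$, the integral $\int\vartheta Q_t\cdot dW_t$ thus equals $\sqrt\pi R^{1/2}f(z)$. By (4.5) and (4.1),
$$\|R^{1/2}f\|_p\lesssim\sqrt p\,\|\Lambda\|_p.$$

It remains to bound $\Lambda$ and $S(G)$. Set
$$M^J=\int(B_t\bar J_t)\cdot dW_t,\qquad M^Q=\int(B_t\bar Q_t)\cdot dW_t.$$
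Since $B_t$ is symmetric, Itô's formula for $|G_t|^2$ and $|Q_t|^2$ gives
$$2\Lambda^2=|G_1|^2-2\operatorname{Re}M_1^J,\qquad S(G)^2=2\Lambda^2-|G_0|^2-2\operatorname{Re}M_1^Q.\tag{4.7}$$
We have $\langle M^J\rangle_1^{1/2}\le N^*(G)S(G)$, so all moments of $\Lambda$ are finite. With (4.1) and (4.2), this also settles the case $p\le256$.

For larger $p$, use Lemma 4.2 with $\Phi=G$ and $v_s=(1-s)^{-1/2}\bar Q_s$. Then $|B_t\bar Q_s|\le(1-s)^{1/2}Y_s$ for $t\ge s$. By (4.3),
$$\langle M^J\rangle_1+\langle M^Q\rangle_1\le5\int_0^1(1-s)Y_s^2\,ds.$$
Consequently $\|M_1^J\|_{p/2}+\|M_1^Q\|_{p/2}\lesssim\|G\|_p\|\Lambda\|_p$. The identities (4.7) now give first $\|\Lambda\|_p\lesssim\|G\|_p$ and then $\|S(G)\|_p\lesssim\|G\|_p$. $\square$

**Proposition 4.4.** *If $h=R^{1/2}f$, then*
$$\|\nabla f\|_p\lesssim\|S(h)\|_p+p^{-1/2}\|h\|_p.$$

*Proof.* Let $H_t=\nabla h(W_t)$ and $X_t=\int_0^t\chi(s)H_s\,ds$. By (4.5) and (4.6), $\sqrt\pi\|\nabla f\|_p\le\|X_1\|_p$.

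Suppose first that $p\le256$. Since $X_1=K(0)H_0+\int K\,dH$, (4.2) gives $\|X_1\|_p\lesssim\|\Sigma\|_p$, where
$$\Sigma^2=|H_0|^2+\int_0^1(1-t)\,d\langle H\rangle_t=S(h)^2-2\operatorname{Re}\int_0^1(1-t)\bar H_t\cdot dH_t.$$
The last equality is Itô's formula for $(1-t)|H_t|^2$. By (4.4), the last martingale has quadratic variation at most $CN^*(h)^2\Sigma^2$. Hence $\|\Sigma\|_p^2\lesssim\|S(h)\|_p^2+\|h\|_p\|\Sigma\|_p$, which suffices.

Now let $p\ge256$. Itô's formula for $K(t)H_t\cdot\bar X_t$ gives
$$|X_1|^2=2\int_0^1K\chi|H_t|^2dt+2\operatorname{Re}M_1,\qquad M=\int K\bar X_t\cdot dH_t.$$
The first term is at most $4S(h)^2$. Use Lemma 4.2 with $\Phi=h$ and $v_s=\bar H_s$. By (4.4), applied to $\partial_{v_s}h$,
$$K(t)|\nabla\partial_{v_s}h(W_t)|\lesssim p^{-1/2}Y_s,\qquad t\ge s.$$
Thus (4.3) gives $\langle M\rangle_1\lesssim p^{-1}\int(1-s)Y_s^2\,ds$. It follows that $\|M_1\|_{p/2}\lesssim p^{-1/2}\|h\|_p\|S(h)\|_p$, as required. $\square$

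The next estimate is the reason that higher derivatives cost no further logarithms.

**Proposition 4.5.** *Let $w$ have law $\gamma_2$ and be independent of $W$. Then $\|S(\partial_wf)\|_p\lesssim\|\nabla f\|_p$.*

*Proof.* Keep the notation $G,B_t$ of Proposition 4.3. Put
$$\Gamma=\int_0^1B_t^*B_t\,dt,\qquad S_w=S(\partial_wf)=|\Gamma^{1/2}w|,\qquad\sigma=\|S_w\|_p.$$
We have $\operatorname{tr}\Gamma=S(G)^2$. Gaussian concentration in $w$ gives
$$\sigma^2\lesssim\|S(G)\|_p^2+p\,\big\|\|\Gamma\|_{\rm op}\big\|_{p/2}.$$
Proposition 4.3 finishes the proof if $p\le256$. For larger $p$, note that $\|\Gamma w\|_{L^{p/2}(dw)}\gtrsim\sqrt p\,\|\Gamma\|_{\rm op}$. Hence
$$\sigma^2\lesssim\|G\|_p^2+\sqrt p\,\|\Gamma w\|_{p/2}.\tag{4.8}$$

For fixed $w$, use Lemma 4.2 with $\Phi=G$ and $v_s=(1-s)^{1/2}B_s^*B_sw$. Expanding $|\Gamma w|^2$ and applying (4.3), we get
$$|\Gamma w|^2\le2\int_0^1|B_tw|\int_0^t|B_tB_s^*B_sw|\,ds\,dt\le4S_w\Big(\int_0^1(1-s)Y_s^2\,ds\Big)^{1/2}.$$
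By (4.4), $|v_s|\lesssim p^{-1/2}N^*(G)|B_sw|$. Lemma 4.2 with $q=p/3$ and Hölder's inequality therefore yield
$$\|\Gamma w\|_{p/2}^2\lesssim p^{-1}\sigma\|N^*(G)^2S_w\|_{p/3}\lesssim p^{-1}\sigma^2\|G\|_p^2.$$
Substituting in (4.8) gives $\sigma^2\lesssim\|G\|_p^2+\sigma\|G\|_p$. $\square$

### 4.3. The logarithmic bound

For a $\mathbb C^n$-valued process $u$, write $U_t=\int_0^tu_s\,ds$ and $\mathcal E(u)=\int_0^1|u_s|^2ds$. Similarly, $V$ denotes the primitive of $v$. Girsanov's theorem and the Cauchy-Schwarz inequality give, for any path functional $\Psi$,
$$\|\Psi(W+U)\|_q\le e^{b/q}\|\Psi(W)\|_{2q}\qquad\text{if }\mathcal E(u)\le b\text{ a.s.}\tag{4.9}$$
For bounded measurable real $\Psi$, the Boué-Dupuis formula [3] reads, in our normalization,
$$\log\mathbb Ee^{\Psi(W)}=\sup_u\mathbb E\big[\Psi(W+U)-\mathcal E(u)\big].\tag{4.10}$$
By stopping, the supremum may be restricted to $u$ with $\mathcal E(u)$ bounded.

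The next lemma is a plurisubharmonic counterpart of a theorem of W.-K. Chen [7] on convex functions, and borrows his use of (4.10).

**Lemma 4.6.** *For a nonzero holomorphic polynomial $g$ in any number of variables, $\log\|g\|_q$ is a convex function of $\log q$.*

*Proof.* Let $\psi=\frac12\log(\delta+|g|^2)$. Apply (4.10) to $q\min(\psi(W_1),L)$, let $L\uparrow\infty$, and rescale $u$. This gives
$$\log\|e^\psi\|_q=\sup_u\mathbb E\big[\psi(W_1+\sqrt q\,U_1)-\mathcal E(u)\big].$$
For each $u$, the function $\zeta\mapsto\mathbb E\psi(W_1+\zeta U_1)$ is subharmonic. Since $u$ can be rotated, we may replace its value at $\sqrt q$ by its maximum on $|\zeta|=\sqrt q$. That maximum is convex in $\log q$ by Hadamard's three circles theorem. Take the supremum over $u$ and let $\delta\to0$. $\square$

**Lemma 4.7.** *Let $p\ge256$ and $\|h\|_p\le1$. If $\mathcal E(u),\mathcal E(v)\le p$ a.s., then*
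$$\Big|\mathbb E\int_0^1\nabla h(W_t+U_t)\cdot v_t\,dt\Big|\lesssim\log p.$$

*Proof.* We compare successive Riemann sums, as in Young integration. Assume that $h$ is nonconstant, so that $\mathbb E|h(W_t)|^2$ is continuous and strictly increasing. Let $\mathcal P_l$ divide $[0,1]$ into $2^l$ intervals on which it has equal increments. These partitions are nested and their mesh tends to zero.

For $I=[a,b]\in\mathcal P_l$, put $g_I(W)=h(W_b)-h(W_a)$. This is a holomorphic polynomial in a standard Gaussian vector, with $\|g_I\|_2\le2^{-l/2}$ and $\|g_I\|_p\le2$. Lemma 4.6 gives
$$\|g_I\|_{p/2}\le2\cdot2^{-l\theta/2},\qquad\theta=\frac{\log2}{\log(p/2)}.\tag{4.11}$$

Write $Z=W+U$ and
$$T_l=\sum_{[a,b]\in\mathcal P_l}\mathbb E\,\nabla h(Z_b)\cdot(V_b-V_a).$$
By dominated convergence, $T_l$ tends to the expectation in the statement. Cauchy's estimate for $\eta\mapsto\mathbb Eh(Z_1+\eta V_1)$ and (4.9) give $|T_0|\lesssim1$.

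Suppose $\mathcal P_{l+1}$ divides $I=[a,b]$ at $c$. Define
$$\varphi_I(\zeta,\eta)=h\big(W_b+U_c+\zeta(U_b-U_c)+\eta(V_c-V_a)\big)-h(Z_a),$$
$$\xi_I=\partial_\eta\varphi_I(1,0)-\partial_\eta\varphi_I(0,0).$$
Holomorphy gives $\mathbb E[\nabla h(W_b+U_c)\mid\mathcal F_c]=\nabla h(Z_c)$. Therefore
$$T_l-T_{l+1}=\sum_{I\in\mathcal P_l}\mathbb E\xi_I.$$

Let $e_I=(2p)^{-1}\int_I(|u|^2+|v|^2)$, so that $\sum_Ie_I\le1$. We claim that for $0\le k\le l$,
$$\big\|4^k\xi_I1_{\{e_I\le4^{-k}\}}\big\|_{p/4}\lesssim2^{-l\theta/2}.\tag{4.12}$$
To see this, replace $u$ and $v$ by zero once $\int_a^t(|u|^2+|v|^2)$ reaches $2p4^{-k}$. This does not change $\varphi_I$ on the event in (4.12). After the replacement, $\varphi_I(\zeta,\eta)=g_I(W+\widetilde U)$, where
$$\widetilde u=u1_{[0,c]}+\zeta u1_{(c,b]}+\eta v1_{(a,c]}.$$
For $|\zeta|=|\eta|=2^{k+1}$ we have $\mathcal E(\widetilde u)\le18p$. So $\|\varphi_I(\zeta,\eta)\|_{p/4}\lesssim2^{-l\theta/2}$ by (4.9) and (4.11). Now (4.12) follows by Minkowski's inequality from Cauchy's formula on these circles,
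$$\xi_I=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\varphi_I(\zeta,\eta)}{\zeta(\zeta-1)\eta^2}\,d\zeta\,d\eta.$$

Let $\Xi_l$ be the largest modulus of the variables in (4.12), over all $I$ and $k$. There are at most $4^l$ of them, and $8/p\le\theta/4$. Hence
$$\mathbb E\Xi_l\lesssim2^{8l/p}2^{-l\theta/2}\le2^{-l\theta/4}.$$
For each $I$, choose the largest $k\le l$ with $e_I\le4^{-k}$. This gives $|\xi_I|\le(4e_I+4^{-l})\Xi_l$, and so $\sum_I|\xi_I|\le5\Xi_l$. Consequently
$$\sum_l|T_l-T_{l+1}|\lesssim\sum_l2^{-l\theta/4}\lesssim\log p.\qquad\square$$

**Proposition 4.8.** *For scalar $h$,*
$$\|S(h)\|_p\lesssim p^{-1/2}\log(2+p)\,\|h\|_p.$$

*Proof.* Exponents up to $512$ are covered by (4.2). We let $p\ge256$ and prove the assertion for the exponent $2p$. Put $\tau=C_0p^{-1/2}\log p$, with $C_0$ large. We first show that
$$\mathbb P\big(S(h)>\tau\|h\|_p\big)\le e^{-p/2}.\tag{4.13}$$

Normalize $\|h\|_p=1$, and consider the path functional $\Psi=p\min(S(h)^2/\tau^2,1)$. If $u'$ is obtained by stopping $u$ when $\int_0^t|u|^2$ reaches $p$, then
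$$\Psi(W+U)-\mathcal E(u)\le\Psi(W+U').$$
Let $v_t=\sqrt p\,\tau^{-1}\overline{\nabla h(W_t+U_t')}$, stopped in the same way. Then
$$\int_0^1\nabla h(W_t+U_t')\cdot v_t\,dt=\tau p^{-1/2}\Psi(W+U').$$
Lemma 4.7 gives $\mathbb E\Psi(W+U')\le p/2$ for large $C_0$. Thus $\mathbb Ee^{\Psi(W)}\le e^{p/2}$ by (4.10), and (4.13) follows.

We finish by the good-$\lambda$ method of Burkholder and Gundy. Put $N=\sup_tN_t^p(h)$, so that $\|N\|_{2p}\lesssim\|h\|_{2p}$. Let $T$ be the first time at which $\int_0^t|\nabla h(W_s)|^2ds=x$. On $\{T<1\}$, apply (4.13) conditionally to $h(W_T+\sqrt{1-T}\,\cdot)$. The strong Markov property gives
$$\mathbb P\big(S(h)^2>\tfrac54x,\ 4\tau^2N^2\le x\big)\le e^{-p/2}\,\mathbb P\big(S(h)^2\ge x\big).$$
Integrating against $d(x^p)$, we obtain
$$\big((4/5)^p-e^{-p/2}\big)\,\mathbb ES(h)^{2p}\le\mathbb E(2\tau N)^{2p}.$$
Since $e^{-p/2}\le\frac12(4/5)^p$, we conclude that $\|S(h)\|_{2p}\lesssim\tau\|h\|_{2p}$. $\square$

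## 5. Weighted Fock-Sobolev spaces and full derivatives

We now return to Fock norms. When applied to $D^jf$, the operators $R$ and $D$ act on the variable $z$ only.

**Theorem 5.1.** *For $p_0\le p<\infty$ and holomorphic polynomials $f$,*
$$\|R^{1/2}f\|_{F^p}\lesssim\|Df\|_{F^p}\lesssim\log(2+p)\|R^{1/2}f\|_{F^p},$$
$$\|D^2f\|_{F^p}\lesssim\|R^{1/2}Df\|_{F^p}.$$

*Proof.* Dilating all variables by $\sqrt{2/p}$ turns $F^p$ norms into $L^p(\gamma_2)$ norms and commutes with $R$ and $D$. In the latter norms, $\|Df\|_p\approx\sqrt p\,\|\nabla f\|_p$. The first line is then a consequence of Propositions 4.3, 4.4 and 4.8.

For the second, let $F=\sum_{k\ge1}(k-1)^{1/2}f_k$, so that $R^{1/2}\partial_wf=\partial_wF$. Apply Proposition 4.4 to $\partial_wf$, integrate in $w$, and use Proposition 4.5:
$$\|D^2f\|_p\lesssim\sqrt p\,\|S(\partial_wF)\|_p+\|DF\|_p\lesssim\|DF\|_p.\qquad\square$$

**Theorem 5.2.** *Let $m$ be a positive integer, $\omega=(1+|z|)^a$ with $a$ real, $\lambda\ge1$ and $p_0\le p\le\infty$. For all entire $f$,*
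$$\|(\lambda+R)^{m/2}f\|_{F^p_\omega}\lesssim\sum_{j=0}^m\lambda^{(m-j)/2}\|D^jf\|_{F^p_\omega}\lesssim\ell\,\|(\lambda+R)^{m/2}f\|_{F^p_\omega}.$$
*Here $\ell=1$ if (1.3) holds, in particular if $p=\infty$, and $\ell=\log(2+p)$ otherwise. The constants depend only on $p_0,\kappa,a,m$.*

*Proof.* First let $f$ be a polynomial, $p<\infty$ and $\omega=1$. Put
$$b_{j,l}=\|(\lambda+R)^{l/2}D^jf\|_{F^p}.$$
We have $D\psi(R)=\psi(R+1)D$. By Lemma 2.3, moving $D$ past a power of $\lambda+R$ changes norms only by a bounded factor. Apply Lemma 2.3 and Theorem 5.1 with the earlier variables $w^i$ fixed, and then integrate in those variables. For $j+l<m$ we obtain
$$\lambda^{1/2}b_{j,l}\lesssim b_{j,l+1}\lesssim\lambda^{1/2}b_{j,l}+b_{j+1,l},$$
$$b_{1,l}\lesssim\log(2+p)\,b_{0,l+1},\qquad b_{j+1,l}\lesssim b_{j,l+1}\quad(j\ge1).$$
Iteration proves (1.5). For general $a$, apply this to $(1+n/p+R)^{a/2}f$ and use (1.4) and Lemma 2.3.

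If (1.3) holds, repeated use of Proposition 3.4 gives
$$\lambda^{(m-j)/2}\|D^jf\|_{F^p_\omega}\lesssim\|d^{m/2}f\|_{F^p_\omega}.$$
Theorem 3.2 then removes the logarithm. For fixed $n$, condition (1.3) holds for all large $p$. Letting $p\to\infty$ therefore settles the case $p=\infty$ for polynomials.

Finally, let $f$ be entire and suppose that one of the two quantities being compared is finite. Then $f\in F^p_\omega$, by Theorem 3.2 with $\kappa$ allowed to depend on $n$ and $p$. For $r<1$, the homogeneous terms of $f(r\,\cdot)$ decay geometrically in all the norms involved; see the proof of [8, Proposition 2.3]. The inequalities thus hold for $f(r\,\cdot)$. Since $\omega$ is radial, each norm increases to the corresponding norm of $f$ as $r\uparrow1$. $\square$

Taking $\lambda=1+n/p$ and using (1.4), we obtain the uniform form of the theorem of Cho and Zhu.

**Corollary 5.3.** *For $\omega=(1+|z|)^a$, uniformly in $n$ and $p\in[p_0,\infty]$,*
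$$\sum_{j=0}^m(1+n/p)^{(m-j)/2}\|D^jf\|_{F^p_\omega}\approx\|(1+|z|)^mf\|_{F^p_\omega}.$$

## 6. Optimality

### 6.1. The range of $\lambda$

**Proposition 6.1.** *Let $s>0$, $0<p<\infty$ and $\lambda\ge1$. Suppose that a positive Borel measure $\mu$ on $\mathbb C^n$ satisfies*
$$K^{-1}\|f\|_{L^p(\mu)}\le\|(\lambda+R)^sf\|_{F^p}\le K\|f\|_{L^p(\mu)}$$
*for all holomorphic polynomials. Then $\sqrt\rho\le2(eK^4)^{1/s}\lambda$.*

*Proof.* Test on $(z\cdot\xi)^k$ and average the $p$-th powers over $|\xi|=1$. It follows that $\mu_k=\||z|^k\|_{L^p(\mu)}$ is within a factor $K$ of $(\lambda+k)^sb_k$, where
$$b_k^p=(2/p)^{kp/2}\,\Gamma(n+kp/2)/\Gamma(n).$$
The Cauchy-Schwarz inequality gives $\mu_k^2\le\mu_0\mu_{2k}$. Since $(\log\Gamma)''(x)\le2/x$ for $x\ge1$, the choice $k=\lfloor\sqrt\rho\rfloor$ gives
$$b_0b_{2k}/b_k^2\le e^{k^2p/(2n)}\le e.$$
Hence $(\lambda+k)^{2s}\le eK^4\lambda^s(\lambda+2k)^s$, and so $\sqrt\rho\le\lambda+k\le2(eK^4)^{1/s}\lambda$. $\square$

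### 6.2. The logarithm

The example below embeds the classical triangular truncation of the Hilbert matrix; see [16].

**Proposition 6.2.** *Fix $m\ge1$, $\lambda\ge1$ and $2\le p<\infty$. Suppose that*
$$\|D^mf\|_{F^p}\le K\|(\lambda+R)^{m/2}f\|_{F^p}$$
*for all holomorphic polynomials in all dimensions. Then $K\ge c\log p$, with $c>0$ absolute.*

*Proof.* After dilation we may work in $L^p(\gamma_2)$. Let $N=\lceil p\rceil$, and put $k_j=L^j$ for $1\le j\le N$, where $L>m$ is an integer. In $2NM$ variables $z_{j,i},z'_{j,i}$, define
$$P_j=(Mk_j!)^{-1/2}\sum_{i=1}^Mz_{j,i}^{k_j},$$
and define $P_j'$ in the same way from the primed variables. Set
$$f=\sum_{j\ne l}\frac{P_jP_l'}{(j-l)(\lambda+k_j+k_l)^{m/2}}.$$
Let $g_j,g_l'$ be independent standard complex Gaussian variables.

Let $M\to\infty$. The central limit theorem, with convergence of all moments, and Hilbert's inequality give
$$\|(\lambda+R)^{m/2}f\|_p\longrightarrow\Big\|\sum_{j\ne l}\frac{g_jg_l'}{j-l}\Big\|_p\le\pi\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p^2\le Cp.$$

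In $D^mf$, average over the primed coordinates of $w^1,\dots,w^m$. This does not increase the norm, and leaves only the terms $(D^mP_j)P_l'$. The central limit theorem also applies to $D^mP_j$, whose variance is $k_j!/(k_j-m)!$. As $L\to\infty$, the ratio of this variance to $(\lambda+k_j+k_l)^m$ tends to $1$ if $j>l$ and to $0$ if $j<l$. Letting first $M$ and then $L$ tend to infinity, we obtain
$$\Big\|\sum_{j>l}\frac{g_jg_l'}{j-l}\Big\|_p\le CKp.$$
Conditioning on $\sum g_j$ and $\sum g_l'$ bounds the left side from below by
$$\|g_1\|_p^2\,\frac1N\sum_{j>l}\frac1{j-l}\ge cp\log N.\qquad\square$$
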